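# Probabilistic commutator laws: solubility and the sharp nilpotency bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $w$ be an outer commutator word. We prove that a compact group satisfying $w$ with positive probability has an open subgroup satisfying $w$ identically. A finite group satisfying $w$ with probability at least $\varepsilon$ has a soluble subgroup of bounded index whose derived length is bounded in terms of $w$ alone. For $w=[x_1,\dots,x_{k+1}]$ we obtain a subgroup of bounded index and nilpotency class at most $2k$, and $2k$ is optimal. These results solve two problems of Shalev, a question of Martino, Tointon, Valiunas and Ventura, and a problem of Eberhard and Shumyatsky.

## 1. Introduction

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Longer commutators are left-normed. An *outer commutator word* is a variable, or a word $[u,v]$ where $u,v$ are outer commutator words in disjoint sets of variables. Its *weight* is its number of variables. A variable has *height* $0$, and the height of $[u,v]$ is one more than the larger of the heights of $u$ and $v$.

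Examples are $\gamma_k=[x_1,\dots,x_k]$ and the derived words $\delta_0=x_1$, $\delta_{h+1}=[\delta_h,\delta_h]$. If $w$ has height $h$, the verbal subgroup $w(G)$ contains the derived subgroup $G^{(h)}$.

For a compact Hausdorff group $G$, let $P_w(G,g)$ be the probability that $w$ takes the value $g$ at independent Haar-random elements. Put $P_w(G)=P_w(G,1)$. A word $w\ne1$ is a *probabilistic identity* of a residually finite group $\Gamma$ if $P_w(\widehat\Gamma)>0$.

### Previous results

Larsen and Shalev [LS] asked whether a finitely generated residually finite group with a probabilistic identity satisfies an identity, and proved this for linear groups. For outer commutator words, the following was known.

**Virtual laws.** Shalev [Sh] proved that a finitely generated residually finite group with probabilistic identity $\gamma_{k+1}$ is virtually nilpotent of class at most $k$. Martino, Tointon, Valiunas and Ventura removed finite generation and asked for the same result for compact groups [MTVV, Question 1.20]. That was known for $k\le2$ [AS1], with partial results for larger $k$ [AS2]. Shalev asked for the soluble analogue of his theorem [Sh, Problem 3.7].

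**Finite groups.** If $P_{\gamma_{k+1}}(G)\ge\varepsilon$, then $G$ is an extension of a group of class at most $k$ by a group of bounded exponent [Sh]. Palacín [Pa] extended this to amenable groups and proved that they are virtually FC-nilpotent. A nilpotent subgroup of bounded *index* and class, with no bound on the number of generators, was known for $k=1$ (P. M. Neumann [Ne]) and $k=2$ (Eberhard and Shumyatsky [ES]). The case $k\ge3$ is left open in [ES], even when all $\gamma_k$-values have boundedly many conjugates. Under that hypothesis, $|\gamma_k(G)'|$ was known to be bounded [DMS2].

Shalev calls $w$ *good* if $P_w(G,g)\ge\varepsilon$ forces a finite group $G$ to satisfy a nontrivial law depending only on $w$ and $\varepsilon$. He proved this for $\gamma_k$ and asked whether all outer commutator words are good [Sh, Problem 3.5].

**Gaps.** Dixon asked whether $P_w(G)$ is bounded away from $1$ on finite groups with $w(G)\ne1$. This was known for $\gamma_k$ and $\delta_2$, and the property passes from $w$ to $[w,x]$ for a new variable $x$; see [DJMN, ABGK].

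### New results

**Theorem A.** *Let $w$ be an outer commutator word of weight $n$, and let $G$ be a compact Hausdorff group.*

1. *If $w(G)\neq1$, then $P_w(G)\le1-2^{-n}$.*
2. *If $P_w(G,g)>0$ for some $g$, then $G$ has an open normal subgroup $H$ with $w(H)=1$.*

In particular, a residually finite group with probabilistic identity $\delta_h$ has a finite-index subgroup of derived length at most $h$. This solves both parts of [Sh, Problem 3.7], without assuming finite generation. The case $w=\gamma_{k+1}$ answers [MTVV, Question 1.20].

**Theorem B.** *Let $w$ be an outer commutator word of height $h$, and let $G$ be a finite group with $P_w(G,g)\ge\varepsilon>0$ for some $g$. Then $G$ has a normal subgroup of $(w,\varepsilon)$-bounded index and derived length at most $(h+1)^2$.*

Thus $G$ satisfies a law $\delta_{(h+1)^2}(x_1^e,x_2^e,\dots)$ with $e=e(w,\varepsilon)$, so all outer commutator words are good. Theorems A and B also answer [ABGK, Questions 1.1 and 1.2] for these words.

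**Theorem C.** *Let $k\ge1$ and $\varepsilon>0$. Assume one of the following.*

- *(a) $G$ is finite and $P_{\gamma_{k+1}}(G)\ge\varepsilon$. More generally, $G$ has a right-invariant finitely additive probability measure $\mu$ on all its subsets, and*
$$\int\!\cdots\!\int \mathbf 1_{[x_0,\dots,x_k]=1}\,d\mu(x_k)\cdots d\mu(x_0)\ge\varepsilon .$$
- *(b) $G$ is any group in which each commutator $[x_1,\dots,x_k]$ has at most $1/\varepsilon$ conjugates.*

*Then $G$ has a normal nilpotent subgroup $H$ of class at most $2k$ such that $|G:H|$ and $|\gamma_{2k}(H)|$ are $(k,\varepsilon)$-bounded. Under (a), neither occurrence of $2k$ can be lowered, for any $k$, even for finite groups.*

We do not claim that $(h+1)^2$ is optimal, and our proof of Theorem C gives no explicit bound on the index. The classification of finite simple groups is not used.

### Method

We start from the key idea of Palacín [Pa]. One frees the variables of a commutator one at a time. The solutions in the freed variable form a subgroup, which has finite index because it is large. Iteration then climbs the FC-central series.

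For a word $[u,v]$ this argument breaks down, since the values of $u$ and $v$ are not uniformly distributed. In §§2–4 we recover it by replacing subgroups with positive definite class functions. In §§5–6 we make Palacín's iteration quantitative, and combine it with saturation, Ramsey's theorem and the Jacobi identity. Section 7 proves sharpness.

## 2. Traces and the gap

Let $G$ be compact. A *trace* is a continuous positive definite class function $\psi$ with $\psi(1)=1$. For an irreducible character $\chi$, put $\hat\chi=\chi/\chi(1)$. Every trace has a uniformly convergent expansion $\psi=\sum a_\chi\hat\chi$, with $a_\chi\ge0$ and $\sum a_\chi=1$. Its average over a closed normal subgroup $N$ is
$$\mathbb E_N\psi=\sum_{\chi:\ N\le\ker\chi}a_\chi. \tag{1}$$
In particular, this average can only increase when $N$ decreases.

We use the identities
$$[p,u][q,u]^{-1}=[pq^{-1},u]^q,\qquad [u,p][u,q]^{-1}=[u,pq^{-1}]^{q^u}. \tag{2}$$

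**Lemma 2.1.** *Let $\psi$ be a trace and $Y$ a random element with conjugation-invariant law. Then $x\mapsto\mathbb E\psi([x,Y])$ and $x\mapsto\mathbb E\psi([Y,x])$ are traces.*

*Proof.* The first function, $\phi$, is a continuous class function with $\phi(1)=1$. By (2),
$$\phi(xy^{-1})=\mathbb E\,\psi\big([x,Y][y,Y]^{-1}\big).$$
This is an average of positive semidefinite kernels in $(x,y)$. The second function is $\bar\phi$. ∎

**Lemma 2.2.** *Let $U,V$ be closed normal subgroups, and let $\chi$ be an irreducible character with $[U,V]\not\le\ker\chi$. Then $\mathbb E_{x\in U,\,y\in V}\,\hat\chi([x,y])\le\frac12$.*

*Proof.* Let $\theta$ be an irreducible constituent of $\chi|_U$, afforded by a unitary representation $\sigma$ of degree $d$. The law of $[x,y]\in U$ is $G$-invariant. By Clifford's theorem we may therefore replace $\hat\chi$ by $\hat\theta$, and $[U,V]\not\le\ker\theta$.

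Give $M_d(\mathbb C)$ the inner product $d^{-1}\operatorname{tr}(S^*T)$. For $y\in V$, the map
$$\Pi_y(T)=\mathbb E_{x\in U}\,\sigma(x)^{-1}T\sigma(x^y)$$
is the orthogonal projection onto the space of intertwiners. Hence
$$\mathbb E_{x\in U}\hat\theta([x,y])=\langle I,\Pi_yI\rangle\in[0,1].$$
By Schur's lemma this vanishes unless $y$ fixes $\theta$. If the stabilizer of $\theta$ in $V$ is proper, it has measure at most $\frac12$ and we are done.

Otherwise, each $y\in V$ has a unitary $T_y$, unique up to a scalar, with $T_y^{-1}\sigma(x)T_y=\sigma(x^y)$ for all $x\in U$. Then $\langle I,\Pi_yI\rangle=|\operatorname{tr}T_y|^2/d^2$. Conjugation by the $T_y$ is a continuous action of $V$ on $M_d(\mathbb C)$ with character $|\operatorname{tr}T_y|^2$. The required average is therefore $\dim B/d^2$, where $B$ is the $*$-algebra of matrices commuting with every $T_y$.

The matrix $\sigma(x)^{-1}T_y\sigma(x)$ is a scalar multiple of $T_{y^x}$, so $\sigma(U)$ normalizes $B$. By irreducibility, it permutes the minimal central projections of $B$ transitively. Thus $B\cong M_r(\mathbb C)^t$ and $d=rst$ for some positive integers $r,s,t$. So $\dim B/d^2=1/(s^2t)$. This is at most $\frac12$ unless $B=M_d(\mathbb C)$, which would give $[U,V]\le\ker\theta$. ∎

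In expressions such as $\mathbb E\psi(w)$, the variables of $w$ are independent and uniform on $G$.

**Proposition 2.3.** *Let $w$ be an outer commutator word of weight $n$, and let $W=\overline{w(G)}$. For every trace $\psi$, the number $\mathbb E\psi(w)$ is real and*
$$1-\mathbb E\psi(w)\ge2^{1-n}(1-\mathbb E_W\psi).$$

*Proof.* For $n=1$ there is equality. Let $w=[u,v]$, $U=\overline{u(G)}$ and $V=\overline{v(G)}$. By Lemma 2.1,
$$\phi_1(x)=\mathbb E\psi([x,v]),\qquad \phi_2(y)=\mathbb E_{x\in U}\psi([x,y])$$
are traces. They satisfy $\mathbb E\psi(w)=\mathbb E\phi_1(u)$ and $\mathbb E_U\phi_1=\mathbb E\phi_2(v)$. Two applications of the induction hypothesis give
$$1-\mathbb E\psi(w)\ge2^{2-n}\big(1-\mathbb E_{x\in U,\,y\in V}\psi([x,y])\big).$$
If $W\not\le\ker\chi$, then $[U,V]\not\le\ker\chi$. By Lemma 2.2 and (1), the last bracket is at least $\frac12(1-\mathbb E_W\psi)$. ∎

*Proof of Theorem A(1).* Choose an irreducible character $\chi$ with $W\not\le\ker\chi$. Then
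$$2P_w(G)-1\le\mathbb E\hat\chi(w)\le1-2^{1-n}.\qquad∎$$

## 3. Cosets

The next lemma is a probabilistic version of the fact that an outer commutator law on cosets of a normal subgroup holds on the subgroup itself [DMS1].

**Lemma 3.1.** *Let $N$ be a closed normal subgroup of a compact group $G$, and let $w$ be an outer commutator word of weight $n$. Let $x_1,\dots,x_n$ be independent, each uniform on a coset of $N$. For every $g\in G$,*
$$\Pr(w(x_1,\dots,x_n)=g)^{2^n}\le P_w(N).$$
*In particular, if $w(N)\ne1$, then $\Pr(w(x_1,\dots,x_n)=g)\le1-4^{-n}$.*

*Proof.* Single out a variable $x$. Write $w=f_r(x)$, where $f_0(x)=x$ and each $f_j(x)$ is $[f_{j-1}(x),u_j]$ or $[u_j,f_{j-1}(x)]$. Here the $u_j$ are words in disjoint sets of the remaining variables. Induction using (2) gives
$$f_j(x)f_j(y)^{-1}=\tilde f_j(xy^{-1})^{c_j}. \tag{3}$$
In this formula $c_0=1$, each $c_j$ is a word in $y,u_1,\dots,u_j$, and $\tilde f_j$ is obtained from $f_j$ by replacing each $u_i$ with $u_i^{c_{i-1}^{-1}}$. Explicitly, $c_j$ is $c_{j-1}f_{j-1}(y)$ or $c_{j-1}f_{j-1}(y)^{u_j}$, respectively.

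Let $y$ be an independent copy of $x$. Then $z=xy^{-1}$ is uniform on $N$, and is independent of $y$ and the other variables. For each variable $t$ of $u_j$, put $\tilde t=t^{c_{j-1}^{-1}}$.

The coset $c_{j-1}N$ is not random. Condition on $y$, $z$ and the variables of $u_1,\dots,u_{j-1}$. The elements $\tilde t$ belonging to $u_j$ are then independent and uniform on cosets of $N$ that do not depend on the conditioning. Hence $z$ and all the $\tilde t$ are independent and uniform on fixed cosets. If $t$ is uniform on $N$, so is $\tilde t$.

By (3) and Cauchy–Schwarz,
$$\Pr(\tilde f_r(z)=1)=\Pr(f_r(x)=f_r(y))\ge\Pr(f_r(x)=g)^2.$$
The left side is the probability that $w=1$ at $z$ and the $\tilde t$. We have replaced one coset by $N$, and have kept all cosets that were already equal to $N$. Doing this for each variable proves the first assertion. The second follows from Theorem A(1), because $(1-2^{-n})^{2^{-n}}\le1-4^{-n}$. ∎

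*Proof of Theorem A(2).* Let $Z=w^{-1}(g)\subseteq G^n$, and let $\mu$ be Haar measure on $G^n$. For each closed normal subgroup $K$ with $G/K$ a Lie group, put $Z_K=w^{-1}(gK)$. By the Peter–Weyl theorem, these compact sets form a downward directed family with intersection $Z$. By regularity of $\mu$, some $K$ satisfies
$$\mu(Z)>(1-4^{-n})\mu(Z_K).$$

Let $H/K$ be the identity component of $G/K$. Then $H$ is open and normal. The word map of $G/K$ is real analytic, so each fibre meets each component of $(G/K)^n$ in a null set or in the whole component. Thus $Z_K$ is, up to a null set, a union of cosets of $H^n$. On one of them $Z$ has density greater than $1-4^{-n}$. Lemma 3.1 gives $w(H)=1$. ∎

## 4. Proof of Theorem B

Let $G,w,h,\varepsilon$ be as in Theorem B, and let $n$ be the weight of $w$. Bounds in this section may depend on $w$ and $\varepsilon$. Averaging over cosets in Lemma 3.1 gives
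$$P_w(N)\ge\varepsilon_0:=\varepsilon^{2^n}\qquad\text{for every }N\trianglelefteq G. \tag{4}$$

We use a theorem of Khukhro and Makarenko [KM]: if a group has a normal subgroup of finite index $i$ satisfying an outer commutator law $w$, then it has a characteristic subgroup of $(i,w)$-bounded index satisfying $w$.

**Lemma 4.1.** *Let $N\trianglelefteq G$ and $d\ge1$. There is a characteristic subgroup $N_0$ of $d$-bounded index in $N$ such that every complex representation of $N$ of degree at most $d$ is trivial on $N_0^{(h+1)}$.*

*Proof.* By Jordan's theorem, the image of such a representation has an abelian normal subgroup of index at most some $J=J(d)$. Let $R$ be the intersection of all normal subgroups of $N$ of index at most $J$. All these representations are trivial on $R'$.

Put $K_0=N$. If some $M\trianglelefteq N$ of index at most $J$ satisfies $w(K_{i-1})\not\le M$, put $K_i=K_{i-1}\cap M$. Condition the variables of $w$, uniform on $N$, on their images modulo $K_{i-1}$. By Lemma 3.1 applied in $N/K_i$, the conditional probability that $w\in K_i$ is at most $1-4^{-n}$. After $r$ steps we therefore have
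$$\varepsilon_0\le P_w(N)\le(1-4^{-n})^r.$$
So the process stops at a bounded $r$, with $R\le K_r$, $|N:K_r|\le J^r$ and $w(K_r)\le R$.

Applying [KM] to $N/R$ gives a characteristic subgroup $N_0$ of $d$-bounded index in $N$ with $N_0^{(h)}\le w(N_0)\le R$. Hence $N_0^{(h+1)}\le R'$. ∎

**Proposition 4.2.** *Let $u$ be an outer commutator word of height $j$, and let $\eta>0$. There is $H\trianglelefteq G$ of $(u,\eta)$-bounded index such that every trace $\psi$ on $G$ satisfies*
$$\mathbb E\psi(u)\le\mathbb E_{H^{(j(h+2))}}\psi+\eta .$$

*Proof.* If $j=0$, take $H=G$. Otherwise write $u=[u_1,u_2]$. Let $H_1,H_2$ be the subgroups given by induction for $u_1,u_2$ with error $\eta/3$. Put
$$K=H_1\cap H_2,\qquad \ell=(j-1)(h+2),\qquad N=K^{(\ell)}.$$
By (1), $\mathbb E\phi(u_i)\le\mathbb E_N\phi+\eta/3$ for every trace $\phi$ and $i=1,2$. Apply this to the trace $x\mapsto\mathbb E\psi([x,u_2])$, and then to the trace $y\mapsto\mathbb E_{x\in N}\psi([x,y])$. We obtain
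$$\mathbb E\psi(u)\le\mathbb E_{x,y\in N}\psi([x,y])+2\eta/3.$$

Expand $\psi|_N=\sum a_\theta\hat\theta$ in irreducible characters of $N$. Take $N_0$ from Lemma 4.1 with $d=\lceil\sqrt{3/\eta}\,\rceil$. By Frobenius's commutator formula and (1),
$$\mathbb E_{x,y\in N}\psi([x,y])=\sum_\theta\frac{a_\theta}{\theta(1)^2}\le\sum_{\theta(1)\le d}a_\theta+\frac\eta3\le\mathbb E_{N_0^{(h+1)}}\psi+\frac\eta3 .$$

The subgroup $H=C_K(N/N_0)$ is normal in $G$, has $(u,\eta)$-bounded index, and does not depend on $\psi$. Since $H^{(\ell+1)}\le[N,H]\le N_0$, we have $H^{(j(h+2))}\le N_0^{(h+1)}$. Now apply (1). ∎

To prove Theorem B, take $u=w$, $\eta=\varepsilon_0/2$ and $\psi=\mathbf 1_{\{1\}}$. By (4), the subgroup $D=H^{(h(h+2))}$ has order at most $2/\varepsilon_0$. So $C_H(D)$ is normal of bounded index in $G$. Its derived length is at most $h(h+2)+1=(h+1)^2$. ∎

## 5. Quantitative FC-nilpotence

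For any group $G$ and integer $m\ge2$, define $X_0(m)=\{1\}$ and
$$X_{j+1}(m)=\{g\in G:\ \text{some }K\le G\text{ of index}\le m\text{ has }[g,x]\in X_j(m)\text{ for all }x\in K\}.$$
Call $G$ a *$(k,m)$-group* if $X_k(m)=G$. This property passes to subgroups, quotients and ultraproducts.

The set $X_j(m)$ lies in the $j$th iterated FC-centre, so $(k,m)$-groups are FC-nilpotent. The sets $X_j(m)$ need not be subgroups. This distinguishes our condition from the bounded FC-nilpotence of Hempel and Palacín [HP], which they showed implies virtual nilpotence.

By induction, $X_j(m)$ contains $1$, increases with $m$, and is closed under conjugation and inversion. The identity $[gg',x]=[g,x]^{g'}[g',x]$ gives
$$X_j(m)X_j(m')\subseteq X_j(mm'). \tag{5}$$

Under hypothesis (b) of Theorem C, $G$ is a $(k,m)$-group for any $m\ge\max(2,1/\varepsilon)$. Indeed, descending induction on $j$ gives $[x_1,\dots,x_j]\in X_{k+1-j}(m)$. For hypothesis (a) we use a quantitative form of Palacín's argument.

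**Lemma 5.1.** *Under hypothesis (a), $G$ has a subgroup of index at most $2/\varepsilon$ that is a $(k,m)$-group, where $m$ is $(k,\varepsilon)$-bounded.*

*Proof.* We use a standard observation. If $\mu(Y)\ge\eta$, then $\langle Y\rangle$ has index at most $1/\eta$, and its elements have length at most $3/\eta$ in $Y\cup Y^{-1}$. The length bound holds because the sets $Yg_i$ are disjoint when $g_i$ has length exactly $3i$.

Put $p_0=\mathbf 1_{\{1\}}$ and $p_j(g)=\int p_{j-1}([g,x])\,d\mu(x)$. We claim that $p_j(g)\ge\eta>0$ implies $g\in X_j(m)$ for a $(j,\eta)$-bounded $m$. This is clear for $j=0$.

For $j>0$, the set $Y=\{x:p_{j-1}([g,x])\ge\eta/2\}$ has measure at least $\eta/2$. By induction, $[g,x]\in X_{j-1}(m')$ for all $x\in Y$, with $m'$ bounded. For $y\in\langle Y\rangle$, the element $[g,y]$ is a product of at most $6/\eta$ conjugates of elements $[g,x]^{\pm1}$ with $x\in Y$. The claim follows from (5).

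Finally, $\{g:p_k(g)\ge\varepsilon/2\}$ has measure at least $\varepsilon/2$. By the claim, the observation and (5), the subgroup it generates has the required properties. ∎

It remains to prove the conclusion of Theorem C for $(k,m)$-groups. In the rest of §§5–6, bounds may depend on $k$ and $m$. We write $X_j$ for $X_j(m)$ and $F(G)$ for the Fitting subgroup.

**Lemma 5.2.** *There is $b=b(k,m)$ such that $|G:F(G)|\le b$ for every finite $(k,m)$-group $G$.*

*Proof.* We use two facts of Gaschütz about the Frattini subgroup [Ro, §5.2]. First, $F(G/\Phi(G))=F(G)/\Phi(G)$, so we may assume $\Phi(G)=1$. Second, every abelian normal subgroup then has a complement.

Let $S$ be the socle, let $C=C_G(S)$, and let $K$ be a complement to $Z(S)=C\cap S$ in $G$. The subgroup $C\cap K$ is normal in $G$ and meets $S$ trivially, so it is trivial. Hence $C=Z(S)\le F(G)$, and it suffices to bound $|G:C|$.

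Let $V$ be a minimal normal subgroup. Choose $1\ne v\in V\cap X_j$ with $j$ as small as possible. Then $v$ has at most $m$ conjugates. They generate $V$, so $|G:C_G(V)|\le m!$.

Choose minimal normal subgroups $V_1,\dots,V_r$ such that the groups $C_i=C_G(V_1\cdots V_i)$ decrease strictly from $C_0=G$ to $C_r=C$. The product of the $V_i$ is direct, and $|G:C|\le(m!)^r$. Pick $1\ne v_i\in V_i$ and put $g=v_1\cdots v_r$. For independent uniform $x_1,\dots,x_k$, the definition of $X_k$ gives
$$\Pr([g,x_1,\dots,x_k]=1)\ge m^{-k}.$$

This event is the intersection of the events $\mathcal E_i=\{[v_i,x_1,\dots,x_k]=1\}$, and $\mathcal E_i$ depends only on the variables modulo $C_i$. Minimality of $V_i$ gives $C_{V_i}(C_{i-1})=1$. So a nontrivial element of $V_i$ commutes with at most half of any coset of $C_{i-1}$. Conditional on the variables modulo $C_{i-1}$, the event $\mathcal E_i$ therefore has probability at most $1-2^{-k}$. Thus $m^{-k}\le(1-2^{-k})^r$, which bounds $r$. ∎

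We need three classical theorems.

- A finitely generated FC-nilpotent group is virtually nilpotent (Duguid and McLain [DM]).
- A polycyclic group whose finite quotients are all nilpotent is nilpotent (Hirsch [Ro, §5.4]).
- In a group with the maximal condition on subgroups, the left Engel elements form the Fitting subgroup (Baer [Ro, §12.3]).

Here $x$ is *left Engel* if for each $g$ there is $s$ with $[g,{}_sx]=1$, where $x$ is repeated $s$ times.

**Proposition 5.3.** *Every $(k,m)$-group has a normal nilpotent subgroup of index at most $b$ and bounded class.*

*Proof.* First let $\Gamma$ be a finitely generated $(k,m)$-group. It is virtually nilpotent, so it satisfies the maximal condition. It has finitely many normal subgroups of index at most $b$. One of them, $\Delta$, has nilpotent image in every finite quotient of $\Gamma$: otherwise, intersecting finitely many kernels would contradict Lemma 5.2. All finite quotients of $\Delta$ are then nilpotent. Thus $\Delta$ is polycyclic, and hence nilpotent. This proves
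$$|\Gamma:F(\Gamma)|\le b. \tag{6}$$

Suppose the proposition is false. Choose $(k,m)$-groups $G_i$ with no normal subgroup of index at most $b$ and class at most $i$. Let $G$ be a nonprincipal ultraproduct of the $G_i$. It is an $\aleph_1$-saturated $(k,m)$-group. Let $R$ be its set of left Engel elements. Baer's theorem, applied to finitely generated subgroups, shows that $R$ is a locally nilpotent normal subgroup.

*The index of $R$ is at most $b$.* Otherwise take $t_0,\dots,t_b$ in distinct cosets. For each $i\neq j$, take an element witnessing that $t_it_j^{-1}$ is not left Engel. The group generated by all these elements contradicts (6).

*The subgroup $R$ is definable.* Put $R_s=\{x:[g,{}_sx]=1\text{ for all }g\in G\}$. By saturation, $R$ is the increasing union of the $R_s$. If $T$ is a finite transversal for $R$, then $G=\bigcup_sR_sT$. Saturation gives $G=R_sT$ for some $s$, and so $R=R_s$.

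*The subgroup $R$ is nilpotent.* Let $Q$ be a nontrivial quotient of $R$. It is a $(k,m)$-group, so it has an element $v\ne1$ with finitely many conjugates. Choose a finitely generated subgroup $\Gamma$ containing $v^Q$ such that $Q=\Gamma C_Q(v^Q)$. Since $\Gamma$ is nilpotent, $\langle v^Q\rangle\cap Z(\Gamma)$ is nontrivial, and it is central in $Q$.

Hence the transfinite upper central series of $R$ reaches $R$. There is no infinite descending sequence of ordinals, so every sequence $g_1,g_2,\dots$ in $R$ has $[g_1,\dots,g_t]=1$ for some $t$. Since $R$ is definable, saturation gives one $t$ that works for all sequences. So $R$ is nilpotent.

By Łoś's theorem, for almost all $i$ the formula defining $R_s$ defines a normal subgroup of $G_i$ of index at most $b$ and class less than $t$. This is a contradiction. ∎

## 6. Reducing the class to $2k$

We begin with a rewriting lemma in the free Lie ring.

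**Lemma 6.1.** *Let $\pi$ be a partition of $\{0,1,\dots,c\}$ into $s$ blocks, none a singleton. Every multilinear Lie polynomial in $x_1,\dots,x_c$ is an integer combination of multilinear brackets $[P_1,\dots,P_q]$ of Lie monomials, with $q=c+1-s$, having the following property. If $I_j$ is the set of indices occurring in $P_j$, then the blocks of $\pi$ and the sets $I_j$ together generate an equivalence relation with one class.*

*Proof.* For any multilinear bracket $[P_1,\dots,P_q]$, call the classes of this equivalence relation its *components*. Call the bracket *admissible* if $I_1$ lies in the component of $0$ and every $I_j$ outside that component is a singleton.

Choose $i_0\ne0$ in the block of $0$. By the Jacobi identity, the multilinear Lie polynomials are spanned by the left-normed monomials beginning with $x_{i_0}$. These are admissible, with $c$ entries and $s$ components.

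Suppose an admissible bracket has more than one component. Let $j\ge2$ be least such that $I_j$ lies outside the component of $0$. Then $P_j$ is a variable $y$, and
$$[P_1,\dots,P_{j-1},y]=\sum_{i<j}[P_1,\dots,[P_i,y],\dots,P_{j-1}].$$
After appending $P_{j+1},\dots,P_q$, each term is admissible, with one entry fewer and one component fewer. Performing this step $s-1$ times proves the lemma. ∎

**Proposition 6.2.** *Let $c\ge2k$, and let $G$ be a nilpotent $(k,m)$-group of class at most $c$. Then $G$ has a subgroup $H$ such that $|G:H|$ and $|\gamma_c(H)|$ are $c$-bounded.*

*Proof.* Let $L=\bigoplus L_d$, with $L_d=\gamma_d(G)/\gamma_{d+1}(G)$, be the associated Lie ring. Thus $L_c=\gamma_c(G)$.

Let $Y_j$ be the union over $d$ of the images of $X_j\cap\gamma_d(G)$ in $L_d$. Then $Y_0=\{0\}$, and $Y_k$ contains every homogeneous element. The definition of $X_{j+1}$ gives:

> $(*)$ For $u\in Y_{j+1}$ and $d\ge1$, there is $J\le L_d$ of index at most $m$ such that $[u,J]\subseteq Y_j$.

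Every such $J$ contains $m!L_d$. So $e=(m!)^k$ annihilates all left-normed brackets of $k+1$ homogeneous elements. Since $c\ge k+1$, we have $eL_c=0$.

Put $L_c^*=\operatorname{Hom}(L_c,\mathbb Z/e)$. If $S\le L_c$ and $a\in L_c\setminus S$, then some element of $L_c^*$ kills $S$ but not $a$.

**Step 1: diagonals are bounded.** Let $k+1\le q\le c$ and $d_1+\dots+d_q=c$. A *diagonal of size $\rho$* consists of elements $\xi^r\in L_c^*$ and $u_j^r\in L_{d_j}$, for $1\le r\le\rho$, such that
$$\xi^{r_0}([u_1^{r_1},\dots,u_q^{r_q}])\ne0\iff r_0=r_1=\dots=r_q.$$
Superscripts here are indices. We bound $\rho$ by the usual estimate for the bias of a diagonal tensor (compare [Lo]).

Put $u_j=\sum_r\lambda_{jr}u_j^r$, with the $\lambda_{jr}$ independent and uniform on $\{0,\dots,e-1\}$. If $J\le L_{d_j}$ has index at most $m$, then $(\lambda_{jr})_r\mapsto u_j+J$ is a homomorphism on $(\mathbb Z/e)^\rho$. So $\Pr(u_j\in J)\ge1/m$. By $(*)$,
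$$\Pr([u_1,\dots,u_q]=0)\ge m^{-k}.$$
On the other hand, $\xi^r([u_1,\dots,u_q])\neq0$ whenever $\lambda_{1r}=\dots=\lambda_{qr}=1$. These events are independent for distinct $r$. Hence $m^{-k}\le(1-e^{-c})^\rho$.

Fix a $c$-bounded $\rho$ violating this inequality. There is no diagonal of size $\rho$.

**Step 2: a long sequence.** Define a multilinear map with values in the finite group $(\mathbb Z/e)^{c!}$ by
$$\Theta(\chi,a_1,\dots,a_c)=\big(\chi([a_{\sigma(1)},\dots,a_{\sigma(c)}])\big)_{\sigma\in\operatorname{Sym}(c)},\qquad \chi\in L_c^*,\ a_i\in L_1.$$
We choose tuples $(\chi^t,a_1^t,\dots,a_c^t)$ for $t=1,2,\dots$ as follows.

At stage $t$, let $A_t\le L_1$ consist of those $a$ for which $\Theta$ vanishes whenever one argument is $a$ and all the others were chosen at earlier stages. Let $S_t\le L_c$ be generated by the $c$-fold brackets of the earlier elements of $L_1$. Both $|L_1:A_t|$ and $|S_t|$ are $(c,t)$-bounded.

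If all $c$-fold brackets of elements of $A_t$ lie in $S_t$, stop. The preimage $H$ of $A_t$ in $G$ then has $\gamma_c(H)\le S_t$. Otherwise choose $a_i^t\in A_t$ and $\chi^t$ with
$$\chi^t(S_t)=0,\qquad \chi^t([a_1^t,\dots,a_c^t])\ne0.$$

It suffices to show that the process stops after a $c$-bounded number of stages. Put
$$f(t_0,\dots,t_c)=\Theta(\chi^{t_0},a_1^{t_1},\dots,a_c^{t_c}).$$
By construction, $f$ is nonzero on constant tuples, and is zero whenever the largest coordinate occurs only once.

Suppose the process runs for a sufficiently large $c$-bounded number of stages. Ramsey's theorem then gives $2(c+1)\rho$ stages on which $f$ depends only on the order type of its arguments, including equalities. Discard the other stages, and use these order types to define $f$ on all of $\mathbb Z^{c+1}$. We shall construct a diagonal of size $\rho$.

**Step 3: extracting a partition.** For $\mathbf t\in\mathbb Z^{c+1}$, put
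$$\partial f(\mathbf t)=\sum_{\omega\in\{0,1\}^{c+1}}(-1)^{\omega_0+\dots+\omega_c}f(\mathbf t+\omega).$$
The sum of $\partial f$ over the box $0\le t_i\le i$ telescopes to the alternating sum of $f$ over $\prod_{i=0}^c\{0,i+1\}$. Every nonzero point of this product has a unique largest coordinate. The sum is therefore $f(0,\dots,0)\ne0$, and so $\partial f\not\equiv0$.

Let $\pi(\mathbf t)$ be the partition of $\{0,\dots,c\}$ generated by joining $i$ and $j$ when $|t_i-t_j|\le1$. Among the $\mathbf t$ with $\partial f(\mathbf t)\ne0$, choose one for which $\pi=\pi(\mathbf t)$ has the most blocks. No block is a singleton $\{i\}$. Otherwise the order type of $\mathbf t+\omega$ would not depend on $\omega_i$, giving $\partial f(\mathbf t)=0$.

Number the blocks $1,\dots,s$ in increasing order of their $\mathbf t$-values, and let $\nu(i)$ be the number of the block containing $i$. Put $M=2+\max_{i,j}|t_i-t_j|$ and
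$$\tau_i(r)=t_i+M(\rho\,\nu(i)+r)\qquad(1\le r\le\rho).$$
Consider $\boldsymbol\tau=(\tau_0(r_0),\dots,\tau_c(r_c))$.

- If $i\mapsto r_i$ is constant on each block of $\pi$, then $\boldsymbol\tau+\omega$ and $\mathbf t+\omega$ have the same order type for every $\omega$. So $\partial f(\boldsymbol\tau)=\partial f(\mathbf t)$.
- Otherwise $\pi(\boldsymbol\tau)$ strictly refines $\pi$. So $\partial f(\boldsymbol\tau)=0$ by maximality.

There are at most $2(c+1)\rho$ integers of the form $\tau_i(r)$ or $\tau_i(r)+1$. Label retained stages by these integers, preserving order, and put
$$\xi^r=\chi^{\tau_0(r)}-\chi^{\tau_0(r)+1},\qquad b_i^r=a_i^{\tau_i(r)}-a_i^{\tau_i(r)+1}.$$
Then $\Theta(\xi^{r_0},b_1^{r_1},\dots,b_c^{r_c})=\partial f(\boldsymbol\tau)$.

Left-normed monomials span the multilinear Lie polynomials. Hence there is a nonzero additive map $\beta$ from these polynomials to $\mathbb Z/e$ such that
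$$\xi^{r_0}\big(P(b_1^{r_1},\dots,b_c^{r_c})\big)=\begin{cases}\beta(P)&\text{if }i\mapsto r_i\text{ is constant on each block of }\pi,\\0&\text{otherwise.}\end{cases} \tag{7}$$

**Step 4: a diagonal.** Since $\beta\ne0$, some bracket $P=[P_1,\dots,P_q]$ from Lemma 6.1 has $\beta(P)\ne0$. As $\pi$ has no singletons, $s\le(c+1)/2$, and therefore
$$q=c+1-s\ge(c+1)/2>k.$$
Let $u_j^r$ be the value of $P_j$ at $x_i=b_i^r$. A function on $\{0,\dots,c\}$ that is constant on each block of $\pi$ and on each $I_j$ is constant. So by (7), the $\xi^r$ and $u_j^r$ form a diagonal of size $\rho$. This contradicts Step 1. ∎

*Proof of Theorem C, except for sharpness.* By §5, we may pass to a subgroup of bounded index that is a nilpotent $(k,m)$-group of class at most $c$. Here $m$ and $c\ge2k$ are $(k,\varepsilon)$-bounded.

Proposition 6.2 gives a subgroup $H_c$ of bounded index with $|\gamma_c(H_c)|$ bounded. If $c>2k$, apply the proposition to $H_c/\gamma_c(H_c)$ with $c-1$ in place of $c$, and take the preimage. Continuing in this way, we obtain a subgroup $K$ of bounded index with $|\gamma_{2k}(K)|$ bounded.

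The group $C_K(\gamma_{2k}(K))$ has bounded index and class at most $2k$. Its normal core in $G$ is the required subgroup $H$. ∎

## 7. Sharpness

**Proposition 7.1.** *For all $k,N\ge1$ there is a finite $2$-group $G$ with $P_{\gamma_{k+1}}(G)\ge2^{-k^3}$ in which every subgroup of index less than $2^{N/2}$ has class at least $2k$.*

This shows that the class in Theorem C is optimal. It also shows that the index and $|\gamma_{2k-1}(H)|$ cannot both be bounded, since $C_H(\gamma_{2k-1}(H))$ has class at most $2k-1$.

*Proof.* **Construction.** Let $V=\mathbb F_2^N$ with its dot product. Let $A=\mathbb F_2\oplus V\oplus\mathbb F_2z$ be the commutative unital algebra with
$$vv'=(v\cdot v')z,\qquad vz=z^2=0.$$
Put $\Lambda=A^{\otimes(k-1)}$. Write $J_i$ and $z_i$ for the copies of $V\oplus\mathbb F_2z$ and $z$ in the $i$th factor. Let $Q=\prod_{i=1}^{k-1}(1+J_i)$, an abelian subgroup of $\Lambda^\times$.

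Put $M=\Lambda^N$. Its $\mathbb F_2$-dual $M^*$ is a $\Lambda$-module by $(\xi\lambda)(u)=\xi(u\lambda)$. Form the Heisenberg group $E=M\times M^*\times\mathbb F_2$ with
$$(u,\xi,t)(u',\xi',t')=(u+u',\ \xi+\xi',\ t+t'+\xi(u')).$$
Let $Q$ act by $(u,\xi,t)^q=(uq,\xi q^{-1},t)$, and put $G=E\rtimes Q$. The last coordinate gives a central subgroup $Z$ of order $2$. We have $G/Z=W\rtimes Q$, where $W=M\oplus M^*$.

**Probability.** Take independent uniform $g_0,\dots,g_k\in G$. Their images in $Q$ are $q_j=\prod_i(1+a_{ij})$, with the $a_{ij}\in J_i$ independent and uniform. With probability at least $2^{-(k-1)k(k+1)/2}$,
$$a_{ij}a_{ij'}=0\qquad\text{for all }i\text{ and all }j'<j,$$
because this imposes at most $j$ homogeneous linear conditions on each successive $a_{ij}$.

Assume this event occurs. Since $q_j-1\in\sum_{i=1}^{k-1}a_{ij}\Lambda$, the pigeonhole principle shows that any product of $k$ factors $q_j-1$ with distinct $j$ is zero. Modulo $Z$,
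$$[g_0,\dots,g_k]\in[W,q_0,q_2,\dots,q_k]+[W,q_1,q_2,\dots,q_k].$$
Commutation with $q$ acts on each of $M$ and $M^*$ as a unit multiple of $q-1$. So the right side is zero, and $[g_0,\dots,g_k]\in Z$.

For any $a\in G$, the centralizer of $a$ has index at most $2$ in the subgroup $\{g:[a,g]\in Z\}$. Hence
$$P_{\gamma_{k+1}}(G)\ge2^{-1-(k^3-k)/2}\ge2^{-k^3}.$$

**Class.** Let $|G:H|<2^{N/2}$. A bilinear form of rank $N$ cannot vanish on a pair of subspaces each of codimension less than $N/2$. Apply this to the dot product on the image of $H\cap(1+J_i)$ in $V$. We obtain $y_i,y_i'\in H\cap(1+J_i)$ with $(y_i-1)(y_i'-1)=z_i$.

The form $(u,\xi)\mapsto\xi(uz_1\cdots z_{k-1})$ on $M\times M^*$ also has rank $N$. It is therefore nonzero at some $u\in H\cap M$ and $\xi\in H\cap M^*$. Then
$$[u,y_1,y_1',\dots,y_{k-1},y_{k-1}',\xi]\ne1$$
is a commutator of weight $2k$ in $H$. ∎
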